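\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{bm}
\usepackage[round]{natbib}
\usepackage[colorlinks, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Mcal}{{\mathcal M}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Qcal}{{\mathcal Q}}
\newcommand{\Xcal}{{\mathcal X}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cone}{cone}

\begin{document}

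\title{E-variables for constrained hypotheses by least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An e-variable is a nonnegative statistic whose mean does not exceed one anywhere in the null hypothesis. Larsson, Ramdas, and Ruf described all e-variables for a hypothesis given by an arbitrary family of measurable constraints, using the duality theory of locally convex spaces. We prove their theorem, in full generality, by one least-squares fit in $\R^n$: the residual of the fit defines a multiple of a null distribution, and this forces it to vanish. No Hahn--Banach or bipolar theorem is invoked. The same lemma gives short proofs of their explicit representations for finitely many constraints and for one-sided sub-$\psi$ distributions. These no longer pass through a weak closure, so that nets, the Krein--\v{S}mulian theorem, and the auxiliary lemmas of the original proofs are not needed.
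\end{abstract}

\section{Introduction}

Let $\Pcal$ be a set of probability measures on a measurable space $\Xcal$, regarded as a null hypothesis about an observation in $\Xcal$. A measurable function $h \colon \Xcal \to [0,\infty]$ is an \emph{e-variable} for $\Pcal$ if
\[
\int_\Xcal h\, d\mu \le 1 \quad \text{for all } \mu \in \Pcal.
\]
Many nonparametric hypotheses say that every function in some family $\Phi$ has nonpositive mean. Any nonnegative measurable function lying below $1+g$, with $g$ a conic combination of members of $\Phi$, is then an e-variable. The main result of \citet[Theorem~2.2]{LRR} is that, up to a weak closure, there are no others. It assumes nothing about $\Xcal$, and nothing about $\Phi$ beyond measurability.

Their proof sets up a dual pair, computes a polar cone, and applies the bipolar theorem. It is brief because the work is done by that theorem, which rests on Hahn--Banach separation in locally convex spaces and on the identification of the dual of a weak topology. Applying the result takes more functional analysis, since the weak closure must then be computed. They do this with nets when $\Phi$ is finite. For sub-$\psi$ distributions they use an embedding into the dual of a weighted Banach space of measures, together with the Krein--\v{S}mulian theorem.

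In this paper we give a proof that starts from the existence of a nearest point in a closed subset of $\R^n$. Suppose $f$ has nonpositive mean under $\Pcal$, and fix measures $\nu_1,\ldots,\nu_n$. Fit the $n$ integrals of $f$, in the least-squares sense, by those of functions lying below conic combinations of constraints. If $a_1,\ldots,a_n$ are the residuals, optimality of the fit says that $\mu = \sum_i a_i\nu_i$ is a nonnegative measure obeying all the constraints, and that
\[
a_1^2 + \cdots + a_n^2 \le \int_\Xcal f\, d\mu .
\]
The right-hand side is nonpositive, so the fit is perfect. The argument takes place in $\R^n$ however many constraints there are. It also lets us choose the $\nu_i$ to suit the problem, which is what shortens the applications.

The closest earlier work, besides \citet{LRR}, is due to Clerico. In \citet{C24}, finitely many continuous constraints are handled by starting from finite sample spaces. Euclidean separation is used in \citet{C25} for e-merging functions, and in \citet{C26} for a finite-dimensional statistic whose mean lies in a convex set. All three papers require a finite-dimensional constraint map, and so cover neither the general theorem nor the sub-$\psi$ case.

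Our tools are classical. The use of a least-squares residual as a dual certificate is familiar from proofs of Farkas' lemma, such as that of \citet{Dax}, and from the cone decomposition of \citet{Moreau}. It is folklore that separation in a weak topology reduces to separation in $\R^n$. The step that recognizes a null distribution by testing against indicators and constraint functions is taken from \citet{LRR}. The representation theorems are theirs as well; our contribution is the more elementary route to them.

\paragraph{Paper outline.}
Section~\ref{S_general} contains the entire proof of the main result, Theorem~\ref{T_main}. The remaining sections are not needed for it, but show that the simplification carries over to the applications. Section~\ref{S_finite} treats finitely many constraints, covering reference measures and relaxed integrability in the same argument. Section~\ref{S_psi} treats sub-$\psi$ distributions. Section~\ref{S_summary} concludes.

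\paragraph{Notation.}
We write $\Lcal$ for the real-valued measurable functions on $\Xcal$, and $\Mcal$, $\Mcal_+$, $\Mcal_1$ for the finite signed, finite nonnegative, and probability measures. For $\Qcal \subset \Mcal_1$, a measurable set is $\Qcal$-negligible if it is null under each member of $\Qcal$, and ``$\Qcal$-q.s.'' means outside such a set. The set of finite nonnegative combinations of elements of $\Phi$, including zero, is $\cone(\Phi)$. On $\R^n$ we use the Euclidean inner product $a \cdot b$ and norm $|a|$.

\section{General constrained hypotheses} \label{S_general}

We work in the setting of \citet[Section~2]{LRR}.

\begin{definition}
A nonempty set $\Phi \subset \Lcal$ \emph{generates} the hypothesis
\[
\Pcal = \left\{\mu \in \Mcal_1 \colon \text{every } g \in \Phi \text{ is $\mu$-integrable and } \int_\Xcal g\, d\mu \le 0 \right\},
\]
which is allowed to be empty.
\end{definition}

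Let $\Lcal^\Phi$ consist of the $f \in \Lcal$ that are integrable under every member of $\Pcal$. Let $\Mcal^\Phi$ consist of the $\nu \in \Mcal$ whose total variation $|\nu|$ integrates every member of $\Lcal^\Phi$. Thus $\Phi \subset \Lcal^\Phi$ and $\Pcal \subset \Mcal^\Phi$. The \emph{weak topology} $\sigma(\Lcal^\Phi,\Mcal^\Phi)$ is the one in which the sets
\begin{equation} \label{eq_nbhd}
\left\{ u \in \Lcal^\Phi \colon \left| \int_\Xcal (f-u)\, d\nu_i \right| < \varepsilon \text{ for } i=1,\ldots,n \right\},
\end{equation}
with $n \in \N$, $\nu_1,\ldots,\nu_n \in \Mcal^\Phi$, and $\varepsilon > 0$, form a neighborhood base at $f$. We denote by $\overline\Ccal$ the weak closure of
\[
\Ccal = \{ u \in \Lcal^\Phi \colon u \le g, \text{ $\Pcal$-q.s., for some } g \in \cone(\Phi) \}.
\]

\begin{theorem}[{\citealp[Theorem~2.2]{LRR}}] \label{T_main}
\leavevmode
\begin{enumerate}
\item $\overline\Ccal = \{ f \in \Lcal^\Phi \colon \int_\Xcal f\, d\mu \le 0 \text{ for all } \mu \in \Pcal\}$.
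\item A measurable $h \colon \Xcal \to [0,\infty]$ is an e-variable for $\Pcal$ if and only if $h = 1+f$, $\Pcal$-q.s., for some $f \in \overline\Ccal$.
\end{enumerate}
\end{theorem}

We will approximate from within the convex cone
\[
\Ccal_0 = \{ g - s \colon g \in \cone(\Phi), \ s \text{ a nonnegative measurable simple function} \} \subset \Ccal.
\]

\begin{lemma} \label{L_fit}
Let $f \in \Lcal$ and $\nu_1,\ldots,\nu_n \in \Mcal$, where each $|\nu_i|$ integrates $f$ and all members of $\Phi$. Suppose that $\int_\Xcal f\, d\mu \le 0$ for every $\mu \in \Pcal$ in the linear span of $\nu_1,\ldots,\nu_n$. Then for each $\varepsilon > 0$ there is $u \in \Ccal_0$ such that
\[
\left| \int_\Xcal (f-u)\, d\nu_i \right| < \varepsilon, \quad i=1,\ldots,n.
\]
\end{lemma}

\begin{proof}
Write $Tu = (\int_\Xcal u\, d\nu_1, \ldots, \int_\Xcal u\, d\nu_n)$, and let $D$ be the closure of $T(\Ccal_0)$ in $\R^n$, a closed convex cone. Let $p$ be a point of $D$ nearest to $Tf$. We must show that the residual $a = Tf - p$ is zero. Put $\mu = \sum_i a_i \nu_i$, so that $a \cdot Tu = \int_\Xcal u\, d\mu$.

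If $q \in D$ or $q = -p$, then $p + tq \in D$ for $0 < t \le 1$. Hence $|a|^2 \le |a - tq|^2$, and expanding the square and letting $t \downarrow 0$ gives
\begin{equation} \label{eq_first_order}
a \cdot q \le 0.
\end{equation}
With $q = T(-\bm1_A)$ this says that $\mu(A) \ge 0$ for each measurable $A$. With $q = Tg$ it says that $\int_\Xcal g\, d\mu \le 0$ for each $g \in \Phi$. So either $\mu = 0$ or $\mu/\mu(\Xcal) \in \Pcal$, and in both cases $\int_\Xcal f\, d\mu \le 0$. Using \eqref{eq_first_order} once more, with $q = -p$, we get
\[
|a|^2 = a \cdot Tf + a \cdot (-p) \le \int_\Xcal f\, d\mu \le 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_main}]
(i): The right-hand side contains $\Ccal$, and it is weakly closed because $\Pcal \subset \Mcal^\Phi$. Conversely, if $f$ lies in the right-hand side, then by Lemma~\ref{L_fit} every neighborhood \eqref{eq_nbhd} meets $\Ccal_0 \subset \Ccal$.

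(ii): If $h$ is an e-variable, then $\{h = \infty\}$ is $\Pcal$-negligible, and (i) applies to $f = h \bm1_{\{h < \infty\}} - 1$. The converse is immediate from (i).
\end{proof}

\begin{remark}
The Euclidean geometry used above cannot be avoided, because Theorem~\ref{T_main} contains the bipolar theorem for cones in $\R^n$. Indeed, let $D \subset \R^n$ be a convex cone containing zero, and suppose $a \cdot v \le 0$ whenever $a \cdot q \le 0$ for all $q \in D$. Take $\Xcal = \{\pm e_1,\ldots,\pm e_n\}$ and $\Phi = \{x \mapsto q \cdot x \colon q \in D\}$. The function $v \cdot x$ has nonpositive mean under $\Pcal$, and no point is negligible since $\Pcal$ contains the uniform distribution. For each $\varepsilon > 0$ the theorem therefore gives $q \in D$ with $(v-q) \cdot x < \varepsilon$ on $\Xcal$. This means that $v$ lies in the closure of $D$.
\end{remark}

In the applications the $\nu_i$ are nonnegative. We may then discard the simple function in Lemma~\ref{L_fit}, which leaves some $g \in \cone(\Phi)$ with
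\begin{equation} \label{eq_one_sided}
\int_\Xcal f\, d\nu_i \le \int_\Xcal g\, d\nu_i + \varepsilon, \quad i=1,\ldots,n.
\end{equation}
This is a finite intersection property for the coefficients of $g$. To obtain an exact representation, it only remains to place those coefficients in a compact set.

\section{Finitely many constraints} \label{S_finite}

Let $\Pcal$ be generated by $\Phi = \{g_1,\ldots,g_d\}$, and write $G = (g_1,\ldots,g_d)$. Let $\widetilde\Pcal \supset \Pcal$ be the relaxed hypothesis, consisting of the $\mu \in \Mcal_1$ with $\int_\Xcal g_i^+ d\mu < \infty$ and $\int_\Xcal g_i\, d\mu \in [-\infty,0]$ for all $i$. We write $\mu \ll \Qcal$ if $\mu$ vanishes on all $\Qcal$-negligible sets.

\begin{theorem} \label{T_finite}
Let $\Qcal \subset \widetilde\Pcal$ and $f \in \Lcal$. Suppose that $\int_\Xcal f\, d\mu \le 0$ for every $\mu \in \Pcal$ that integrates $f$ and satisfies $\mu \ll \Qcal$. Then $f \le \pi \cdot G$, $\Qcal$-q.s., for some $\pi \in \R^d_+$.
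\end{theorem}

As in \citet[Section~3]{LRR}, we normalize the coefficients and must rule out a limiting combination that vanishes quasi-surely. We do so by projecting such combinations away.

\begin{proof}
Let $N$ be the subspace $\{\rho \in \R^d \colon \rho \cdot G = 0, \text{ $\Qcal$-q.s.}\}$, and let $K$ be the orthogonal projection of $\R^d_+$ onto $N^\perp$. Projecting $\pi$ changes $\pi \cdot G$ only on a $\Qcal$-negligible set. The cone $K$ is finitely generated, hence closed: by Carath\'eodory's theorem it is a finite union of cones with linearly independent generators. Thus
\[
S = \{(t,\rho) \in \R_+ \times K \colon t + |\rho| = 1\}
\]
is compact. Consider its closed subsets
\[
S(\nu,\varepsilon) = \left\{ (t,\rho) \in S \colon \int_\Xcal (tf - \rho \cdot G)\, d\nu \le \varepsilon \right\},
\]
where $\varepsilon > 0$ and $\nu$ is the restriction of a member of $\Qcal$ to a measurable set on which $f$ and $G$ are bounded. Linear combinations of such $\nu$ vanish on $\Qcal$-negligible sets, so Lemma~\ref{L_fit} applies to any finitely many of them. Write the function in \eqref{eq_one_sided} as $g = \pi \cdot G$ and let $\rho$ be the projection of $\pi$. The point $(1,\rho)/(1+|\rho|)$ then shows that any finitely many of the sets $S(\nu,\varepsilon)$ intersect.

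By compactness, some $(t,\rho) \in S$ lies in all of them. Restricting members of $\Qcal$ to the sets $\{tf > \rho \cdot G,\ |f| + |G| \le k\}$, $k \in \N$, we see that these sets are $\Qcal$-negligible. Hence $tf \le \pi \cdot G$, $\Qcal$-q.s., where $\pi \in \R^d_+$ is any vector projecting to $\rho$. If $t = 0$, then $\pi \cdot G$ is $\Qcal$-q.s.\ nonnegative and has nonpositive mean under each member of $\Qcal$. This gives $\pi \in N$ and so $\rho = 0$, which is impossible in $S$. Thus $t > 0$, and $\pi/t$ is the required vector.
\end{proof}

Three choices of $\Qcal$ recover Theorem~3.1 of \citet{LRR}, its version with a reference measure in their Theorem~3.10, and their Theorem~9.2.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item Let $\Qcal = \Pcal$, or let $\Qcal = \{\mu \in \Pcal \colon \mu \ll \bar\mu\}$ for a given measure $\bar\mu$. A function $f \in \Lcal$ that is integrable under all members of $\Qcal$ has nonpositive mean under all of them if and only if $f \le \pi \cdot G$, $\Qcal$-q.s., for some $\pi \in \R^d_+$. A measurable $h \colon \Xcal \to [0,\infty]$ is an e-variable for $\Qcal$ if and only if $h \le 1 + \pi \cdot G$, $\Qcal$-q.s., for some $\pi \in \R^d_+$.
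\item The hypotheses $\Pcal$ and $\widetilde\Pcal$ have the same e-variables.
\end{enumerate}
\end{corollary}

\begin{proof}
(i): Sufficiency follows by integration. For necessity, note that any $\mu \in \Pcal$ with $\mu \ll \Qcal$ belongs to $\Qcal$, and apply Theorem~\ref{T_finite} to $f$ or to $h\bm1_{\{h<\infty\}} - 1$.

(ii): Let $h$ be an e-variable for $\Pcal$. Theorem~\ref{T_finite} with $\Qcal = \widetilde\Pcal$ and $f = (h \wedge k) - 1$ shows that $h \wedge k$ is an e-variable for $\widetilde\Pcal$. Now let $k \to \infty$. The converse holds because $\Pcal \subset \widetilde\Pcal$.
\end{proof}

\section{The one-sided sub-\texorpdfstring{$\psi$}{psi} hypothesis} \label{S_psi}

Let $\psi \colon \R \to [0,\infty]$ be closed and convex with $\psi(0) = 0$. Assume that the set $\dom(\psi)$ where it is finite is an interval with endpoints $0$ and $\lambda_{\max} \in (0,\infty]$. In particular, $\psi$ is continuous on $\dom(\psi)$. Put $\psi^*(x) = \sup_\lambda \{\lambda x - \psi(\lambda)\}$. Following \citet[Section~4]{LRR}, we take as sample space $\Xcal = \{x \in \R \colon \psi^*(x) < \infty\}$, which contains $(-\infty,0]$. Define
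\[
h_\lambda(x) = e^{\lambda x - \psi(\lambda)}, \qquad g_\lambda = h_\lambda - 1, \qquad \lambda \in \Lambda = [0,\lambda_{\max}].
\]
If $\lambda_{\max} \notin \dom(\psi)$, then $h_{\lambda_{\max}}(x)$ means the limit as $\lambda \uparrow \lambda_{\max}$, which exists by concavity of the exponent. For each $x \in \Xcal$, the map $\lambda \mapsto h_\lambda(x)$ is continuous on the compact metrizable space $\Lambda$ and is bounded by $e^{\psi^*(x)}$.

The sub-$\psi$ hypothesis $\Pcal$ consists of the $\mu \in \Mcal_1$ with $\int_\Xcal h_\lambda\, d\mu \le 1$ for all $\lambda \in \dom(\psi)$. By Fatou's lemma the inequality extends to $\lambda_{\max}$, so $\Pcal$ is generated by $\Phi = \{g_\lambda \colon \lambda \in \Lambda\}$.

\begin{theorem}[{\citealp[Theorem~4.3]{LRR}}] \label{T_psi}
\leavevmode
\begin{enumerate}
\item A function $f \in \Lcal^\Phi$ has nonpositive mean under all members of $\Pcal$ if and only if $f \le \int_\Lambda g_\lambda\, \pi(d\lambda)$ everywhere on $\Xcal$ for some $\pi \in \Mcal_+(\Lambda)$.
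\item A measurable $h \colon \Xcal \to [0,\infty]$ is an e-variable for $\Pcal$ if and only if $h \le \int_\Lambda h_\lambda\, \pi(d\lambda)$ everywhere on $\Xcal$ for some $\pi \in \Mcal_1(\Lambda)$.
\end{enumerate}
\end{theorem}

The idea is to rescale the constraints so that they all equal $-1$ at the point $x=-1$. Evaluation at this point then bounds the total mass of the coefficients. This is the usual way in which a Slater point bounds Lagrange multipliers, and a similar rescaling appears in classical proofs of the L\'evy--Khintchine formula. We also use Helly's theorem: the nonnegative measures of mass at most $R$ on a compact interval form a compact set for the topology of weak convergence.

\begin{proof}
In both parts, sufficiency follows from Tonelli's theorem applied to $h_\lambda(x)$. We prove necessity.

(i): For $\lambda \in (0,\lambda_{\max}]$ set $c(\lambda) = -g_\lambda(-1) \ge 1 - e^{-\lambda} > 0$ and $u_\lambda = g_\lambda / c(\lambda)$. By convexity, $\psi(\lambda)/\lambda$ decreases to some $m \in [0,\infty)$ as $\lambda \downarrow 0$. Hence $g_\lambda(x)/\lambda \to x - m$, and setting
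\[
u_0(x) = \frac{x-m}{1+m}
\]
makes $\lambda \mapsto u_\lambda(x)$ continuous on $\Lambda$. Note that $u_\lambda(-1) = -1$ for every $\lambda \in \Lambda$.

Let $F \subset \Xcal$ be a finite set containing $-1$, and let $\varepsilon \in (0,1]$. Apply \eqref{eq_one_sided} to the Dirac measures at the points of $F$. Since $g_0 = 0$, we obtain a finitely supported $\rho \in \Mcal_+(\Lambda)$ with
\begin{equation} \label{eq_on_F}
f(x) \le \int_\Lambda u_\lambda(x)\, \rho(d\lambda) + \varepsilon, \quad x \in F.
\end{equation}
Taking $x = -1$ gives $\rho(\Lambda) \le 1 - f(-1)$. As $F$ and $\varepsilon$ vary, the conditions \eqref{eq_on_F} therefore define closed subsets of one compact set of measures, and these subsets have the finite intersection property. A measure $\rho$ common to all of them satisfies
\begin{equation} \label{eq_everywhere}
f(x) \le \int_\Lambda u_\lambda(x)\, \rho(d\lambda), \quad x \in \Xcal.
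\end{equation}

It remains to undo the rescaling. There is $r < \infty$ with $f \ge -r$ on $(-\infty,0]$. Otherwise we could pick $x_k \le 0$ with $f(x_k) \le -2^k$, and $\sum_{k \ge 1} 2^{-k}\delta_{x_k}$ would be a member of $\Pcal$ under which $f$ is not integrable. As $k \to \infty$, the nonnegative numbers $-u_\lambda(-k)$ tend to $1/c(\lambda)$ if $\lambda > 0$, and to $\infty$ if $\lambda = 0$. By \eqref{eq_everywhere} their $\rho$-integrals are at most $r$, so Fatou's lemma yields
\[
\rho(\{0\}) = 0 \quad \text{and} \quad \int_{(0,\lambda_{\max}]} \frac{\rho(d\lambda)}{c(\lambda)} \le r.
\]
Thus $\pi(d\lambda) = \rho(d\lambda)/c(\lambda)$ on $(0,\lambda_{\max}]$ is the required measure, and $\pi(\Lambda) \le r$.

(ii): If $h$ is a real-valued e-variable, apply the above to $f = h-1$ with $r = 1$. Placing the missing mass $1 - \pi(\Lambda)$ at $\lambda = 0$, where $g_0 = 0$, gives the claim. In particular $h \le e^{\psi^*}$. For a general e-variable $h$, this bound holds for every $h \wedge k$, so $h$ is in fact real-valued.
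\end{proof}

\begin{remark}
Because Lemma~\ref{L_fit} was applied only to Dirac measures, the proof of (ii) shows slightly more. A nonnegative measurable function is an e-variable for $\Pcal$ as soon as its mean is at most one under every \emph{finitely supported} sub-$\psi$ distribution.
\end{remark}

\section{Summary and an open problem} \label{S_summary}

The description of e-variables under arbitrary constraints follows from the first-order condition \eqref{eq_first_order} for a nearest point in $\R^n$. The explicit descriptions follow by adding compactness of a set of coefficients. At no stage is it necessary to prove that a cone built from the constraints is weakly closed, which is the longest step in the original treatment of both applications.

\citet[Section~9]{LRR} ask for the e-variables of the relaxed hypothesis $\widetilde\Pcal$ when $\Phi$ is infinite, and we do not settle this. The proof of Theorem~\ref{T_finite} restricts members of $\widetilde\Pcal$ to sets on which all the constraint functions are bounded, and for infinite $\Phi$ there may be too few such sets.

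\end{document}
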